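\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=2.9cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cK{\mathcal K}\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cW{\mathcal W}
\def\Wb{\overline{\mathcal W}}\def\Xb{\overline X}
\def\MM{\mathbf M}\def\NN{\mathbf N}\def\ee{\mathbf e}
\def\db{\bar\partial}\def\ep{\varepsilon}
\def\CH{\mathrm{CH}}\def\hCH{\widehat{\mathrm{CH}}}\def\hz{\widehat z}
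\def\Pri{\mathrm{Pr}}\def\Tot{\mathrm{Tot}}\def\HH{\mathrm H}
\def\ZD{\bZ(r)^{\cD}_{\Xb|D}}
\def\res{\mathbin{\llcorner}}

\begin{document}
\title{Limits of algebraic cycles and relative Deligne cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Xb$ be a smooth complex variety and $D$ an effective divisor with simple normal crossing support. We enlarge the cycle complex with modulus of Binda and Saito by admitting cycles that are locally limits, in a fractional flat norm, of algebraic cycles with integer coefficients. We prove that the regulator extends to a quasi-isomorphism from this completed complex to the integral relative Deligne complex, in every weight. The case $D=0$ concerns Bloch's complex.

The main step is an approximation theorem: a fractional integral flat cycle is locally a limit of algebraic cycles if and only if it has Hodge type $(r,r)$.

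When $\Xb$ is proper, we deduce the theorems of Abel and Jacobi for the completed Chow groups with modulus, in every codimension.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
The theorems of Abel and Jacobi identify the divisor classes of degree zero on a compact Riemann surface with the points of a complex torus. Rosenlicht extended this to divisors with a modulus (see \cite{Se}). In higher codimension the two sides are replaced by higher Chow groups and by Deligne cohomology, and they are linked by the regulator of Beilinson and Bloch \cite{Be,Bl}. This map is far from bijective. Its kernel can be infinite dimensional \cite{Mu}. Its image can miss most of an intermediate Jacobian \cite{Gr} and some integral Hodge classes \cite{AH}. For a point, in weight at least $2$, the image is countable \cite{Be}.

With finite coefficients the situation is much better, since the motivic complex is \'etale locally isomorphic to its realization. One would like an archimedean counterpart of this fact: a way to complete algebraic cycles that turns the regulator into an isomorphism. For $K$-theory, a conjectural answer based on nuclear modules was proposed by D.~Clausen \cite{Cl}.

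\subsection{}
Let $\Xb$ be a smooth complex variety, $D$ an effective divisor with simple normal crossing support, and $j\colon X\to\Xb$ its complement. Building on the additive Chow groups of S.~Bloch and H.~Esnault \cite{BE}, F.~Binda and S.~Saito \cite{BS} defined a cycle complex $z^r(\Xb|D,*)$ and its sheaf version $\bZ(r)_{\Xb|D}$. They constructed a regulator
\[
\phi_{\cD}\colon \epsilon^*\bZ(r)_{\Xb|D}\longrightarrow
\ZD=\big[j_!\bZ(r)\to\Omega^0_{\Xb|D}\to\cdots\to\Omega^{r-1}_{\Xb|D}\big],
\]
where $\Omega^a_{\Xb|D}=\Omega^a_{\Xb}(\log D)(-D)$ and $\epsilon$ is the map from the analytic to the Zariski site. For proper $\Xb$ it gives Abel-Jacobi maps to relative intermediate Jacobians $J^r_{\Xb|D}$, which have an additive part. We answer the question above in this setting.

\subsection{}
The completion is taken for a variant of the integral flat norm. Write $\MM$ for the mass of a current and put $\NN(S)=\MM(S)+\MM(dS)$. For $0<s<1$ let
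\begin{equation}\label{eq.norm}
|S|_s=\inf\sum_\nu \MM(S_\nu)^{1-s}\,\NN(S_\nu)^{s},
\end{equation}
the infimum being over all expressions $S=\sum_\nu S_\nu$ as a series of compactly supported \emph{integral} currents. Two cycles are close if their difference is $dS$ with $|S|_s$ small. A limit of algebraic $p$-cycles clearly has bidimension $(p,p)$. Our first result says that locally there is no other condition.

\begin{theo}\label{thm.density}
Let $B\Subset B'$ be concentric open balls in $\bC^N$. Let $S$ be a current of dimension $2p+1$ with $|S|_{s'}<\infty$ for some $s'>0$, and suppose that $T=dS$ has bidimension $(p,p)$ on $B'$. Then there are $s>0$, algebraic $p$-cycles $Z_\nu$ on $\bC^N$ with integer coefficients, and currents $S_\nu$ such that
\[
T-Z_\nu=dS_\nu\ \text{ on }B,\qquad |S_\nu|_s\to0 .
\]
\end{theo}

If $T$ has finite mass, it is itself a holomorphic chain, by theorems of J.~King, R.~Harvey--B.~Shiffman and H.~Alexander \cite{Ki,HS,Al}. Theorem \ref{thm.density} describes what happens without this hypothesis.

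\subsection{}
We call local limits of holomorphic chains \emph{limit cycles}. The completed complex $\hz^r(\Xb|D,*)$ is made of the limit cycles on $X\times(\bP^1\setminus\{0,1,\infty\})^n$ that satisfy certain growth conditions at the boundary (Definition \ref{def.complex}). These conditions take the place of proper intersection with the faces and of the modulus condition. We write $\hCH^r(\Xb|D,n)$ for the homology groups, and $\widehat\bZ(r)_{\Xb|D}$ for the complex of analytic sheaves $\hz^r(-|D,*)[-2r]$.

\begin{theo}\label{thm.main}
Let $\Xb$ be a complex manifold, $D$ an effective divisor with simple normal crossing support, and $r\ge1$.
\begin{enumerate}
\item There is an isomorphism $\widehat\phi_{\cD}\colon\widehat\bZ(r)_{\Xb|D}\xrightarrow{\sim}\ZD$ in the derived category of sheaves on $\Xb$. It induces isomorphisms
\[
\hCH^r(\Xb|D,n)\xrightarrow{\ \sim\ }\HH^{2r-n}_{\cD}(\Xb|D,\bZ(r))\qquad\text{for all }n\ge0 .
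\]
\item If $(\Xb,D)$ is algebraic, then $z^r(\Xb|D,*)$ is a subcomplex of $\hz^r(\Xb|D,*)$, and $\widehat\phi_{\cD}$ restricts to the regulator $\phi_{\cD}$.
\end{enumerate}
\end{theo}

Thus the regulator is the map from algebraic cycles to their completion. In particular $J^r_{\Xb|D}$, with its additive part, is a group of cycles modulo rational equivalence (Corollary \ref{cor.AJ}).

The completion is local. The approximating cycles are chosen on balls, and the growth conditions are imposed on the limit only. Global approximation is impossible in general (Remark \ref{rem.global}), and we claim nothing about the Hodge or Beilinson conjectures for algebraic cycles.

\subsection{}
Deligne cohomology has well-known descriptions by an integral chain together with auxiliary currents \cite{Ja,KLM,HL}, and another by principal bundles \cite{Ga}. In Theorem \ref{thm.main} a class is given by an integral cycle alone, and this cycle is locally a limit of algebraic ones. Approximation of currents by cycles with \emph{real} coefficients, in the weak topology, is a classical subject (see \cite{De}). That topology does not retain integral invariants. The norm \eqref{eq.norm} is an integral variant of the norms on fractional currents of R.~Z\"ust and P.~Bouafia \cite{Zu,Bo}. Our use of residues as first order relations between cycles follows M.~Green and P.~Griffiths \cite{GG}. The double complex of Section \ref{sec.reg} is modelled on that of J.~I.~Burgos Gil and E.~Feliu \cite{BF}.

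\subsection{}
Section \ref{sec.limit} fixes the notation. In Section \ref{sec.density} we prove Theorem \ref{thm.density}. We filter integral chains by the dimension of the complex planes that carry them, and show that on each graded piece small displacements of a plane add up linearly. This reduces the problem to Dolbeault's lemma. Section \ref{sec.existence} constructs integral chains with prescribed components outside the Hodge filtration. Section \ref{sec.moderate} contains Poincar\'e lemmas with growth conditions. The completed complex is defined in Section \ref{sec.complex}, Theorem \ref{thm.main} is proved in Section \ref{sec.reg}, and Section \ref{sec.AJ} gives the consequences for Abel-Jacobi maps.

\section{Limit cycles}\label{sec.limit}

\subsection{Norms}
Until the end of Section \ref{sec.existence} we put $V=\bC^N$, $N=p+r$ with $p\ge0$, $r\ge1$, and $k=2p+1$. We use \cite{Fe} for currents and \cite{YC} for volume and covering bounds for semialgebraic sets. The differential $d$ is the boundary operator up to a sign, which is $+$ in odd dimension.

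For a current $U$, let $U^{[j]}$ be its component of holomorphic degree $N-j$. We say that $U$ has \emph{level} $\le j$ if $U^{[i]}=0$ for $i>j$. An integral current in a complex $j$-plane has level $\le j$. The currents of level $\le p$ form the subcomplex $F^r$. A real current of dimension $2p$ lies in $F^r$ exactly when it has bidimension $(p,p)$.

The currents with $|S|_s<\infty$ form a complete normed group, and $\MM(S)\le|S|_s\le |S|_{s'}$ for $s\le s'$. We write $\|\cdot\|_\sigma$ for the norm of the Besov space $B^\sigma_{1,1}$ \cite{Tr}. Thus $\|U\|_\sigma=\sum_{i\ge0}2^{i\sigma}\|U_i\|_{L^1}$, where the $U_i$ are the Littlewood--Paley pieces of $U$.

\begin{lem}\label{lem.norm}
\begin{enumerate}
\item For $0<\sigma<s$ we have $\|S\|_{\sigma-1}+\|dS\|_{\sigma-1}\le C|S|_s$.
\item For a Lipschitz function $\varphi$, the slices and the restrictions of $S$ satisfy
\[
\int_0^1\big(|\langle S,\varphi,t\rangle|_s+|S\res\{\varphi>t\}|_s\big)\,dt\le(1+2\,\mathrm{Lip}\,\varphi)\,|S|_s .
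\]
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to bound the left sides by the same multiples of $\MM(S)^{1-s}\NN(S)^s$ for an integral current $S$. For (1), use $\|S_i\|_{L^1}\le C\MM(S)$ and $\|(dS)_i\|_{L^1}\le C\min(2^i\MM(S),\NN(S))$. Part (2) follows from the slicing inequalities for $\MM$ and $\NN$ and H\"older's inequality.
\end{proof}

For a ball $B$, let $\cC(B,s)$ be the group of currents on $B$ of the form $(dS)|_B$, with $S$ of dimension $k$ and $|S|_s<\infty$. It is complete for the norm $\inf|S|_s$. By the cone construction it contains the holomorphic $p$-chains defined near $\overline B$.

\begin{defi}
A current on a complex manifold is a \emph{limit cycle} of codimension $r$ if every point lies in a coordinate ball $B$ on which it is the limit in $\cC(B,s)$, for some $s>0$, of holomorphic chains of codimension $r$ with integer coefficients.
\end{defi}

\subsection{A homotopy operator}
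Let $\rho_\eta\ge0$ be a radial mollifier supported in the ball of radius $\eta\le1$, and let $R_\eta$ be convolution with $\rho_\eta$. Let $E$ be the radial fundamental solution of the scalar operator $\db\db^*+\db^*\db$. By the mean value property, $E-E*\rho_\eta$ is supported in the same ball. Put $H_\eta U=\db^*\big((E-E*\rho_\eta)*U\big)$. Since $\partial$ anticommutes with $\db^*$,
\begin{equation}\label{eq.homotopy}
1-R_\eta=\db H_\eta+H_\eta\db=dH_\eta+H_\eta d .
\end{equation}
Both $H_\eta$ and $R_\eta$ preserve the holomorphic degree. The operator $H_\eta$ has order $-1$, so it is bounded from $\|\cdot\|_{\sigma-1}$ to $\|\cdot\|_\sigma$ for every real $\sigma$. Scaling its kernel gives
\begin{equation}\label{eq.Hmass}
\|H_\eta U\|_\sigma\le C\eta^{1-\sigma}\MM(U)\qquad(0<\sigma<1).
\end{equation}

\subsection{Frames, boxes and prisms}\label{frames}
Let $p<j\le\min(N,k)$. Put $b=k-j$ and $q=j-b$, so that $q$ is odd, and $q=1$ exactly when $j=p+1$. A \emph{frame of level $j$} is a $\bC$-linearly independent tuple
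\[
\ee=(v_1,\dots,v_q;u_1,\dots,u_b)
\]
in $V$. A \emph{box of level $j$} is a translate of the real parallelepiped spanned by the $k$ vectors $v_1,\dots,v_q,u_1,iu_1,\dots,u_b,iu_b$. Let $\xi_\ee$ be the component of type $(j,b)$ of the exterior product of these vectors. Up to a universal nonzero constant,
\[
\xi_\ee=v_1\wedge\dots\wedge v_q\wedge u_1\wedge\dots\wedge u_b\otimes\bar u_1\wedge\dots\wedge\bar u_b
\ \in\ \Lambda^{j,b}:=\Lambda^jV\otimes\Lambda^b\overline V .
\]
The $\xi_\ee$ span $\Lambda^{j,b}$, because this representation of $GL(V)$ is irreducible. Using Lebesgue measure, we regard $\Lambda^{j,b}$-valued functions as currents.

Let $P_\ee$ be the oriented real $2p$-plane spanned by the same vectors with $v_1$ omitted. Its complex span has dimension $j-1$. Its basis normalizes a measure on $P_\ee$, and hence one on $V/P_\ee$. A \emph{grid of mesh $\delta$} is a tiling of $V/P_\ee$ by translates $Q$ of $\delta$ times a fixed parallelepiped, with a point $a_Q$ chosen in each cell. The measure $|Q|$ is a constant times $\delta^{2r}$.

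For a translate $P$ of $P_\ee$ and a bounded Lipschitz map $v\colon P\to V$, the \emph{prism} $\Pri(P,v)$ is the image of $[0,1]\times P$ under $(t,x)\mapsto x+tv(x)$. Its boundary is
\[
w(P,v)=(\mathrm{id}+v)_*P-P .
\]

\section{Approximation by algebraic cycles}\label{sec.density}

\subsection{The filtration by level}
For $j>p$, let $\cN_j(B,s)\subset\cC(B,s)$ be the closed subgroup generated by the boundaries of boxes of level $\le j$. Let $\cN_p(B,s)$ be the closure of the group of algebraic $p$-cycles on $V$.

\begin{lem}\label{lem.flatten}
Let $j>p$ and $s<1/2$. Let $S$ be a compactly supported integral $k$-current. Suppose that $S$ lies in a complex affine $j$-plane, or that it is semialgebraic and lies in a complex algebraic set of dimension $\le j$. Then $dS\in\cN_j(B,s)$. In particular $\cN_{\min(N,k)}(B,s)=\cC(B,s)$.
\end{lem}
\begin{proof}
In the first case apply the deformation theorem \cite[4.2.9]{Fe} to the lattice $\delta\bZ[i]^j$, whose $k$-faces are boxes of level $\le j$. It writes $dS$ as the boundary of a sum of boxes plus $dE$, with $\MM(E)=O(\delta)$ and $\NN(E)=O(1)$. Hence $|E|_s\to0$.

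In the second case, the part of $S$ in the singular locus is treated by induction on the dimension. From the rest we remove the piece within distance $\eta$ of the singular locus. This piece has $\MM\to0$, and $\NN$ is bounded because the pieces form a semialgebraic family. So we may assume that $S$ has compact support in a complex submanifold. Cut $S$ by a generic cubical grid of mesh $\delta$ into pieces $S_Q$ with $\sum\NN(S_Q)=O(\delta^{-1})$. Project each piece to a tangent plane of the submanifold. This moves points by $O(\delta^2)$. It therefore changes $dS_Q$ by $dE_Q$, with $\MM(E_Q)\le C\delta^2\NN(S_Q)$ and $\NN(E_Q)\le C\NN(S_Q)$. Then $\sum|E_Q|_s=O(\delta^{1-2s})$, and the first case applies.
\end{proof}

Theorem \ref{thm.density} follows by descending induction on $j$ from the next statement.

\begin{prop}\label{prop.step}
Let $p<j\le\min(N,k)$, and let $T\in\cN_j(B',s')$ satisfy $T^{[j]}=0$. Then $T|_B\in\cN_{j-1}(B,s)$ for every concentric ball $B\Subset B'$ and all small $s>0$.
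\end{prop}

The proof takes the rest of this section. We fix $j$, take $B$ to be the unit ball, and work in the complete normed group
\[
G=\cC(B,s)/\cN_{j-1}(B,s).
\]
The letters $A$ (large) and $c$ (small) denote positive exponents that depend only on $N$ and may change from line to line. We take $s$ small in terms of the finitely many exponents that occur. Constants $C$ may depend on $s$ and on a frame, but they are uniform for frames in a compact set.

We write $\|v\|$ for the sum of the sup norm and the Lipschitz constant, and $\tau_a$ for translation by $a$. All displacements will be small, so only data near $B$ matter. We take $L^1$ norms on planes over their intersection with $3B$, and other $L^1$, Lipschitz and $C^2$ norms over $10B$. The affine homotopy between two graphs gives
\begin{equation}\label{eq.tilt}
|w(P,v)-w(P,v')|_G\le C\|v-v'\|_{L^1}^{1-s}\qquad(\|v\|,\|v'\|\le1).
\end{equation}

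\subsection{The residue relation}
Let $\ee$ be a frame and write $u_0=v_1$. Let $L$ be a translate, by a bounded vector, of
\[
\bR v_2+\dots+\bR v_q+\bC u_0+\dots+\bC u_b,
\]
with coordinates $x\in\bR^{q-1}$ and $z_0,\dots,z_b$. A function of \emph{complexity $\le\lambda$}, for $\lambda\ge2$, is a sum
\[
g=\sum_{\alpha\in\Lambda_0\times\dots\times\Lambda_b}\frac{c_\alpha(x)}{(z_0-\alpha_0)\cdots(z_b-\alpha_b)} .
\]
Here each $\Lambda_i\subset\bC$ has at most $\lambda$ points, at mutual distances $\ge1/\lambda$. The $c_\alpha$ are polynomials of degree $\le\lambda$, bounded by $\lambda$ on a fixed large cube. For $\alpha\in\Lambda_i$, let $g_{i,\alpha}$ be the residue of $g$ along the $2p$-plane $P_{i,\alpha}=\{z_i=\alpha\}\subset L$.

\begin{lem}\label{lem.residue}
Let $\phi_{i,\alpha}$ be functions on $P_{i,\alpha}$ with $\|\phi_{i,\alpha}\|\le\lambda$, and put $\Delta=\sum\|\phi_{i,\alpha}-g_{i,\alpha}\|_{L^1}$. For $0<\ep\le C^{-1}\lambda^{-A}$,
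\[
\Big|\sum_{i,\alpha}w(P_{i,\alpha},\ep\phi_{i,\alpha}u_i)\Big|_G\le C\lambda^{As}\big(\ep\Delta+\lambda^A\ep^{1+c}\big)^{1-s}.
\]
\end{lem}
\begin{proof}
Let $\Pi=\prod_{i,\alpha}(z_i-\alpha)$, and let $Z_t$ be the zero cycle on $L$ of the polynomial $\Pi-t\Pi g$. For each complex $x$ this is a nonzero polynomial in $z$. So $Z_t$ is a semialgebraic $2p$-cycle, and $Z_0=\sum P_{i,\alpha}$. Each $Z_t$ vanishes in $G$. Indeed, if $q=1$ it is an algebraic cycle. If $q>1$ it bounds the zero chain of the same polynomial on $L+i\bR_{\ge0}v_2$, and Lemma \ref{lem.flatten} applies with $j-1>p$.

Let $S$ be the chain swept by $Z_t$ for $0\le t\le\ep$, so that $dS=Z_\ep-Z_0$. We compare $S$ with the prisms inside $2B$. Put $d_i=\mathrm{dist}(z_i,\Lambda_i)$ and $\eta=\ep^{1/(4N+8)}$. Off $\{\Pi=0\}$, the equation of $Z_t$ is $g=1/t$. Hence $S$ lies in a real algebraic hypersurface of $L$ of degree $\le\lambda^A$, it has multiplicities $\le\lambda^A$, and on its support
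\begin{equation}\label{eq.support}
d_0\cdots d_b\le\lambda^A\ep .
\end{equation}
In particular some $d_i$ is less than $\eta$ at each point of the support.

Consider first the part of $S$ where at least two of the $d_i$ are less than $\eta$. Its mass is at most $C\lambda^A$ times the sum of the measures of its projections to the coordinate hyperplanes of $L$. If we forget one real coordinate of $z_i$, then by \eqref{eq.support} the other ranges over a set of length $\le\lambda^A\ep\prod_{l\ne i}d_l^{-1}$. Moreover $d_l<\eta$ for some $l\ne i$. Integration over the remaining variables gives $C\lambda^A\ep\eta$. The same bound holds if we forget a coordinate of $x$. So this part has mass $\le C\lambda^A\ep\eta$.

Next consider the region where $|z_i-\alpha|<\eta$ and $d_l\ge\eta$ for $l\ne i$. There $(z_i-\alpha)g$ and its first derivatives are bounded by $C\lambda^A\eta^{-N-1}$. By the contraction principle, the equation $z_i-\alpha=t(z_i-\alpha)g$ has a single solution, which is simple:
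\[
z_i=\alpha+t\,g_{i,\alpha}+O(\ep\eta).
\]
It is a graph of slope $\le1$ over $P'=P_{i,\alpha}\cap\{d_l\ge\eta,\ l\ne i\}$. Take the affine homotopy between this parametrization by $[0,\ep]\times P'$ and $z_i=\alpha+t\phi_{i,\alpha}$. It shows that, modulo a boundary, this part of $S$ differs from the prism over $P'$ by two chains. One lies over $\{\ep\}\times P'$ and has mass $\le C\ep(\|\phi_{i,\alpha}-g_{i,\alpha}\|_{L^1}+\eta)$. The other lies over $[0,\ep]\times\partial P'$ and has mass $\le C\lambda^A\ep^2\eta^{-2N-2}$. Finally, the prism over $P_{i,\alpha}\setminus P'$ has mass $\le C\lambda^A\ep\eta^2$.

Altogether, on $2B$,
\[
Z_\ep-Z_0-\sum w(P_{i,\alpha},\ep\phi_{i,\alpha}u_i)=dE,\qquad\MM(E)\le C(\ep\Delta+\lambda^A\ep\eta).
\]
By Crofton's formula $\MM(dE)\le C\lambda^A$ there. Restricting $E$ to a ball of suitable radius between $1$ and $2$ proves the lemma.
\end{proof}

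We shall produce functions $g$ from Riemann sums for the Cauchy--Pompeiu formula. For $f\in C^2(\bC)$ supported in a fixed disc, we have on every fixed disc
\begin{equation}\label{eq.cauchy}
\|f^\delta-f\|_{L^1}\le C\|f\|_{C^2}\,\delta^{1/2},\qquad\text{where }\ f^\delta(z)=\sum_{\alpha\in\delta\bZ[i]}\frac{\delta^2\,\db f(\alpha)}{\pi(z-\alpha)} .
\end{equation}
This holds because $\|(z-\alpha)^{-1}-(z-\alpha')^{-1}\|_{L^1}\le C|\alpha-\alpha'|^{1/2}$.

\subsection{Linearization}
Let $P$ be a translate of $P_\ee$.

\begin{lem}\label{lem.translate}
For small $\ep$, small $a\in V$ and $\|\phi\|\le\ep$, we have
\[
|\tau_aw(P,\phi v_1)-w(P,\phi v_1)|_G\le C\ep^{1-s}(|a|+\ep)^c .
\]
\end{lem}
\begin{proof}
Suppose first that $a=\zeta v_1$. Choose $L$ so that $P=\{z_0=0\}$, and let $\lambda$ be large. Using a product partition of unity of mesh $1/\lambda$, approximate $\phi/\ep$ within $C/\lambda$ by a sum of at most $C\lambda^{2p}$ products of functions of one coordinate. Replace the factors in the real coordinates by Jackson polynomials, and those in the complex coordinates by the sums \eqref{eq.cauchy}. We get a function $g_0(x,z_1,\dots,z_b)$ within $C/\lambda$ of $\phi/\ep$ in $L^1(P\cap4B)$, such that
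\[
g=g_0/z_0\qquad\text{and}\qquad g'=g_0/(z_0-\zeta)
\]
have complexity $\le C\lambda^A$.

For $i\ge1$, truncate the poles of $g_{i,\alpha}$. This gives functions $\phi_{i,\alpha}$ of norm $\le C\lambda^A$, at total $L^1$ distance $\le1/\lambda$ from the $g_{i,\alpha}$. Their total distance from the $g'_{i,\alpha}$ is at most $1/\lambda+C\lambda^A|\zeta|^{1/2}$. Apply Lemma \ref{lem.residue} to $g$ and to $g'$ with these same functions, and with $\phi/\ep$ for $i=0$. On subtracting, the terms with $i\ge1$ cancel. We obtain the bound
\[
C\lambda^{As}\ep^{1-s}\big(\lambda^{-1}+\lambda^A|\zeta|^{1/2}+\lambda^A\ep^c\big)^{1-s}.
\]
It remains to take for $\lambda$ a small power of $(|\zeta|+\ep)^{-1}$.

For general $a$, put $t=|a|^{1/2}$ and $v_1'=v_1+a/t$. Replace $v_1$ by $v_1'$, translate by $tv'_1$, replace $v_1'$ by $v_1$, and translate by $-tv_1$. The result is the translation by $a$. Each replacement costs $C(\ep t)^{1-s}$ by \eqref{eq.tilt}, and each translation is of the kind just treated.
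\end{proof}

\begin{lem}\label{lem.add}
For small $\ep$ and all $v,v'\colon P\to V$ of norm $\le\ep$,
\[
|w(P,v+v')-w(P,v)-w(P,v')|_G\le C\ep^{1+c}.
\]
\end{lem}
\begin{proof}
The space $V$ has a basis of vectors outside the complex span of $P_\ee$. Adding the components of $v'$ one at a time, we may assume that $v'=\phi v_1$.

Divide $P$ into cubes $Q$ of side $1/\lambda$. The core of a cube is the part at distance $\ge\lambda^{-2}$ from its boundary. Modify $v$ so that it is a constant $a_Q$ on each core. Modify $v'$ so that it is a sum of fields $v'_Q$ supported in the cores. The changes are $O(\ep/\lambda)$ in $L^1$, and the new fields have norm $\le C\lambda^2\ep$. For the new fields, the expression in the lemma is exactly
\[
\sum_Q(\tau_{a_Q}-1)\,w(P,v'_Q).
\]
By \eqref{eq.tilt} and Lemma \ref{lem.translate}, the original expression has norm at most $C(\ep/\lambda)^{1-s}+C\lambda^A\ep^{1-s+c}$. Take for $\lambda$ a small power of $1/\ep$.
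\end{proof}

As in Hyers' argument \cite{Hy}, Lemma \ref{lem.add} shows that the limit
\[
\kappa(P,v)=\lim_{n\to\infty}2^nw(P,2^{-n}v)\ \in G
\]
exists and is additive in $v$. It depends only on $v$ near $\overline B$. It vanishes if $v$ takes values in the complex span of $P_\ee$: for $q=1$ a small such $v$ only reparametrizes $P$, and for $q>1$ we use Lemma \ref{lem.flatten}. For $\|v\|\le1$,
\begin{equation}\label{eq.kappa}
|\kappa(P,v)-w(P,v)|_G\le C\|v\|^{1+c},\qquad|\kappa(P,v)|_G\le C\|v\|^{1-s}.
\end{equation}
If moreover $v=\phi v_1$ and $|a|\le1$, then
\begin{equation}\label{eq.kappatr}
|\kappa(P+a,\tau_av)-\kappa(P,v)|_G\le C\|v\|^{1-s}|a|^c .
\end{equation}
For $\|v\|\le|a|$ this follows from Lemma \ref{lem.translate} and \eqref{eq.kappa}. Otherwise we divide $v$ into $\lceil\|v\|/|a|\rceil$ equal parts, which loses only a factor $C|a|^{-s}$.

\subsubsection{}
For a smooth complex function $f$ on $V$, we define, using grids of mesh $\delta$,
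\begin{equation}\label{eq.K}
K_\ee(f)=\lim_{\delta\to0}\sum_Q\kappa\big(P_\ee+a_Q,\ |Q|\,f\,v_1\big).
\end{equation}
To see that the limit exists, let $\|f\|_{C^2}\le1$. Two grids of comparable mesh have a common refinement with $O(\delta^{-2r})$ relevant cells. By additivity, \eqref{eq.kappa} and \eqref{eq.kappatr}, the two sums differ by $O(\delta^{c-2rs})$. So the limit exists, is independent of the grids, and is additive in $f$. If $\|f\|_{C^2}\le\lambda$ with $\lambda\ge2$, the error at mesh $\delta$ is at most $C\lambda\delta^c$.

Take $\delta=\lambda^{-A}$, replace $\kappa$ by $w$, and use \eqref{eq.tilt} and H\"older's inequality. We find
\begin{equation}\label{eq.Kbound}
|K_\ee(f)|_G\le C\lambda^{As}\big(\|f\|_{L^1}+\lambda^{-1}\big)^{1-s}\qquad\text{if }\|f\|_{C^2}\le\lambda .
\end{equation}
In particular $K_\ee$ is continuous for the $C^2$ norm.

Now let $0<\sigma<1$, and let $f\in C^\infty_c(V)$ have $m=\|f\|_\sigma\le1$. Its $i$-th Littlewood--Paley piece has $L^1$ norm $\le m2^{-i\sigma}$. Apply \eqref{eq.Kbound} to that piece with $\lambda=C2^{(2N+2)i}/m$, and sum. For $s$ small in terms of $\sigma$ this gives
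\begin{equation}\label{eq.KBesov}
|K_\ee(f)|_G\le C\|f\|_\sigma^{1/2}.
\end{equation}

\subsection{Dependence on the frame}
Write $\db_uf(z)$ for $\frac{\partial}{\partial\bar t}f(z+tu)$ at $t=0$.

\begin{lem}\label{lem.dbar}
With $u_0=v_1$, put $\ee_i=(u_i,v_2,\dots,v_q;u_0,\dots,\widehat{u_i},\dots,u_b)$. Then
\[
\sum_{i=0}^bK_{\ee_i}(\db_{u_i}f)=0\qquad\text{for all }f\in C^\infty(V).
\]
\end{lem}
\begin{proof}
Complete $(x,z)$ to linear coordinates $(x,z,y)$ on $V$, with $y\in\bR^{2r-2}$. By continuity we may assume that $f=\psi(x,y)\prod f_i(z_i)$, with $\psi$ a polynomial and $f_i\in C_c^\infty(\bC)$. Compute $K_{\ee_i}$ with the grid points $(z_i,y)\in\delta\bZ[i]\times\delta\bZ^{2r-2}$. The measure $|Q|$ is the same for all $i$.

For a fixed grid value of $y$, take $g=\pi\delta^{-2}\psi\prod f_i^\delta$, and let $\phi_{i,\alpha}$ be the restriction of $\db_{u_i}f$. The complexity is $\le\delta^{-A}$, and $\Delta=O(\delta^{-3/2})$ by \eqref{eq.cauchy}. Let $n$ be a sufficiently large fixed power of $\lceil1/\delta\rceil$, and put $\ep=|Q|/n$. The terms of the Riemann sums with this value of $y$ add up to
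\[
n\sum_{i,\alpha}\kappa(P_{i,\alpha},\ep\phi_{i,\alpha}u_i).
\]
By Lemma \ref{lem.residue} and \eqref{eq.kappa}, this has norm $O(\delta^{2r-3/2-As})+O(\delta^{2r-2}\ep^c)$. There are $O(\delta^{2-2r})$ values of $y$, so the total tends to zero.
\end{proof}

\begin{lem}\label{lem.linear}
There is a continuous homomorphism $K\colon C^\infty(V,\Lambda^{j,b})\to G$ such that $K(f\xi_\ee)=K_\ee(f)$ for every frame $\ee$. It vanishes on the forms that are $\db$-closed near $\overline B$.
\end{lem}
\begin{proof}
Let $\bE$ be the group of continuous homomorphisms $C^\infty(V)\to G$. It is a complex vector space under $(\zeta\Psi)(f)=\Psi(\zeta f)$. Define $\Psi(\ee)=K_\ee\in\bE$ for frames, and $\Psi(\ee)=0$ for dependent tuples. We must show that $\Psi(\ee)$ is a linear function of $\xi_\ee$. The definition gives two properties.
\begin{itemize}
\item[(a)] $\Psi$ is $\bC$-linear in $v_1$.
\item[(b)] $\Psi$ is unchanged when a multiple of some $u_l$ is added to some $v_i$. It is multiplied by $|\det\gamma|^2$ when the $u_l$ are transformed by $\gamma\in GL_b(\bC)$.
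\end{itemize}

\emph{Step 1.} In Lemma \ref{lem.dbar}, replace $v_l$ by $v_l+\zeta u_0$ for some $l\ge2$. By (b), the terms with $i\ge1$ do not change. Every smooth function is of the form $\db_{u_0}f$ near $\overline B$. So $\Psi$ is invariant under $v_l\mapsto v_l+\zeta v_1$. By (a) it is also invariant under $v_1\mapsto v_1+\zeta v_l$, hence under $SL_q(\bC)$. Thus $\Psi$ is multilinear and alternating in the $v_i$. This settles the case $b=0$.

Let $b\ge1$, and write $\psi(v;u)$ for $\Psi$ as a function of $(v_1,u_1)$. In Lemma \ref{lem.dbar}, replace $u_1$ by $u_1+\zeta u_0$. The terms with $i\ge2$ do not change, and $\db_{u_1}$ becomes $\db_{u_1}+\bar\zeta\db_{u_0}$. Therefore
\begin{equation}\label{eq.three}
\psi(v;u+\zeta v)=\psi(v;u)-\bar\zeta\,\psi(u;v).
\end{equation}

\emph{Step 2.} Let $\cH$ be the space of functions $\bC\to\bE$ that are combinations of $1,\zeta,\bar\zeta,|\zeta|^2$ with coefficients in $\bE$. Suppose that $v,u,u'$ and the remaining arguments are independent. We claim that $\Phi(\zeta)=\psi(v;u+\zeta u')$ lies in $\cH$.

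For $t\ne0$ put $x=u+\zeta u'+tv$. By (a),
\[
0=\psi(x;x)=\psi(u;x)+\zeta\,\psi(u';x)+t\,\psi(v;x).
\]
Put $\Phi'(\zeta)=\psi(u;v+\zeta u')$. By \eqref{eq.three}, (a) and (b), the three terms are congruent modulo $\cH$ to $|t|^2\Phi'(\zeta/t)$, to $0$, and to $t\Phi(\zeta)$. The case $t=1$ gives $\Phi'\equiv-\Phi$. Hence
\[
\bar t\,\Phi(\zeta/t)-\Phi(\zeta)\in\cH\qquad\text{for all }t\in\bC^\times .
\]
This is a cocycle of $\bC^\times$, which acts on the four monomials by the characters $\bar t,\ \bar t/t,\ 1,\ 1/t$. A cocycle of an abelian group for a nontrivial character is a coboundary. So after changing $\Phi$ by an element of $\cH$, the cocycle is $\bar\zeta\,\ell(t)$ for a homomorphism $\ell\colon\bC^\times\to\bE$. It follows that $\Phi(0)=0$ and, taking $t=\zeta$, that $\Phi(\zeta)=\bar\zeta(\Phi(1)-\ell(\zeta))$.

The estimate \eqref{eq.Kbound} is uniform on compact sets of frames. Hence the $\ell(\zeta)$ are equicontinuous for $\zeta$ in a compact set. Since $\ell(e^{t/n})(f)=\ell(e^t)(f/n)$, the map $t\mapsto\ell(e^t)(f)$ is continuous. So $t\mapsto\ell(e^t)$ is $\bR$-linear, and it vanishes at $2\pi i$. We conclude that
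\[
\Phi(\zeta)\equiv\bar\zeta\log|\zeta|\cdot h\pmod\cH
\]
for some $h\in\bE$. The same argument with $u+u'$ in place of $u$ gives $\Phi(\zeta)\equiv(\bar\zeta-1)\log|\zeta-1|\cdot h'$. These two scalar functions and the four monomials are linearly independent. So $h=0$, which proves the claim.

\emph{Step 3.} Fix independent values for all arguments except $u_1$, and choose a complement $W$ of their span. By Step 2 and (b), the restriction of $\Psi$ to each complex affine line in $W$ lies in $\cH$. So $\Psi|_W$ is a polynomial, and by (b) it has bidegree $(1,1)$. For $u\in W$, (b) and \eqref{eq.three} show that the value at $u+\sum\zeta_iv_i+\sum_{l\ge2}t_lu_l$ is the value at $u$ minus
\[
\sum_i\bar\zeta_i\,\Psi(v_1,\dots,v_{i-1},u,v_{i+1},\dots,v_q;\,v_i,u_2,\dots,u_b).
\]
Hence $\Psi$ is a polynomial of bidegree $(1,1)$ in each $u_l\in V$.

We may therefore view $\Psi$ as a multilinear function of the $v_i$, the $u_l$ and the $\bar u_l$, taken as independent variables. It vanishes when $v_1=u_l$, so it is alternating in its $j$ arguments in $V$. It is symmetric in the pairs $(u_l,\bar u_l)$, so it is also alternating in the $\bar u_l$. Thus it factors through $\Lambda^{j,b}$, and this defines $K$.

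Finally, $\sum_i\db_{u_i}f\cdot\xi_{\ee_i}$ is a nonzero constant times $\db(f\theta)$, where $\theta=v_2\wedge\dots\wedge v_q\wedge\bigwedge_{i=0}^b(u_i\wedge\bar u_i)$. The vectors $\theta$ span the irreducible representation $\Lambda^{j,b+1}$. By Lemma \ref{lem.dbar}, $K$ kills all $\db$-exact forms. Our forms have antiholomorphic degree $N-b\ge1$, so Dolbeault's lemma on a ball gives the last assertion.
\end{proof}

Expanding in a basis of vectors $\xi_\ee$, we see that $K$ satisfies \eqref{eq.Kbound} and \eqref{eq.KBesov}.

\subsection{Proof of Proposition \ref{prop.step}}

\begin{lem}\label{lem.box}
For a box $S$ of level $j$, we have $dS=\lim_{\eta\to0}K(R_\eta S^{[j]})$ in $G$.
\end{lem}
\begin{proof}
Let $\ee$ be the frame of $S$ and $P$ the plane of its base. Put $n=\lceil\eta^{-2}\rceil$, and let $\lambda$ be a small power of $1/\eta$. Choose a smooth function $0\le\phi\le1$ on $P$ that equals the characteristic function of the base outside a set of measure $O(1/\lambda)$, with derivatives of order $i$ bounded by $C\lambda^i$.

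Cut $S$ into $n$ slabs parallel to $P$. Replace each by a translate of $\Pri(P,\phi v_1/n)$, and then replace $w$ by $\kappa$. This changes $dS$ in $G$ by $O(n^s\lambda^{s-1})+O(n(\lambda/n)^{1+c})$, which tends to zero.

Choose a complement of $P_\ee$, and let $\beta(a)\,da$ be the projection to it of the measure $\rho_\eta$. Put $f(z+a)=\phi(z)\beta(a)/n$ for $z\in P$. The sum \eqref{eq.K} of mesh $\delta=\eta^A$ is within $O(\eta^3)$ of $K_\ee(f)$. Its planes are at distance $O(\eta)$ from $P$, and its weights $|Q|\beta(a_Q)$ add up to $1+O(\delta/\eta)$. By \eqref{eq.kappatr} and additivity,
\[
|K_\ee(f)-\kappa(P,\phi v_1/n)|_G\le C\delta^{-2rs}(\lambda/n)^{1-s}\eta^c+C\eta^3 .
\]
The same holds for every slab, and the sum of these $n$ errors tends to zero. So $dS-K(f_\eta\xi_\ee)\to0$, where $f_\eta$ is the sum of the $n$ translates of $f$.

The form $f_\eta\xi_\ee-R_\eta S^{[j]}$ has $L^1$ norm $O(\lambda\eta+\lambda^{-1}+(n\eta)^{-1})$ and $C^2$ norm $O(\eta^{-A})$. By \eqref{eq.Kbound}, its image under $K$ tends to zero.
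\end{proof}

Now let $T$ be as in the proposition. Write $T=\lim dS_\nu$ in $\cC(B',s')$, where each $S_\nu$ is a finite sum of boxes of level $\le j$ with integer coefficients. Fix $0<\sigma<s'$, and a cutoff $\chi$ supported in $B'$ and equal to $1$ near $\overline B$. Since $T^{[j]}=0$, Lemma \ref{lem.norm} shows that $\theta_\nu=\chi\,\db S_\nu^{[j]}$ satisfies $\|\theta_\nu\|_{\sigma-1}\to0$.

For a fixed small $\eta_0$ we have $\theta_\nu=\db H_{\eta_0}\theta_\nu+R_{\eta_0}\theta_\nu$ on a ball containing $\overline B$. The last term is $\db$-closed there and tends to zero in $C^\infty$. By Dolbeault's lemma and the open mapping theorem, it has primitives tending to zero in $C^\infty$. So there are compactly supported forms $\omega_\nu$ with
\[
\|\omega_\nu\|_\sigma\to0,\qquad\db(S_\nu^{[j]}-\omega_\nu)=0\ \text{ near }\overline B .
\]
Boxes of level $<j$ contribute neither to $S_\nu^{[j]}$ nor to the class of $dS_\nu$ in $G$. By Lemmas \ref{lem.box} and \ref{lem.linear} and \eqref{eq.KBesov},
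\[
|dS_\nu|_G=\lim_{\eta\to0}|K(R_\eta S_\nu^{[j]})|_G=\lim_{\eta\to0}|K(R_\eta\omega_\nu)|_G\le C\|\omega_\nu\|_\sigma^{1/2}.
\]
Hence $T=0$ in $G$. This proves Proposition \ref{prop.step} and Theorem \ref{thm.density}.\qed

\section{Integral chains with prescribed Hodge components}\label{sec.existence}

The next result says that, modulo $F^r$ and exact forms, every form of degree $2r-1$ is an integral chain.

\begin{prop}\label{prop.exist}
Let $B\Subset B'$ be concentric balls and $0<\sigma,\gamma<1$. There are $s>0$ and $C$ with the following property. For every form $\omega$ of degree $2r-1$ supported in $B$, with $m=\|\omega\|_\sigma<\infty$, there are currents $S$ and $u$ supported in $B'$ such that
\[
\omega\equiv S+du\pmod{F^r},\qquad|S|_s+\|u\|_\sigma\le C(m+m^\gamma).
\]
\end{prop}
\begin{proof}
It is enough to bound $\|u\|_{-1}$ in place of $\|u\|_\sigma$. Indeed, by \eqref{eq.homotopy} we can then replace $u$ by $H_\eta(\omega-S)+R_\eta u$ for a fixed small $\eta$. Dividing $\omega$ into equal parts, we may assume that $m$ is smaller than a given constant. We argue by induction on the level $j$ of $\omega$, the case $j\le p$ being trivial. In this proof the exponents may depend on $\sigma$.

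\emph{Step 1.} Let $\mu$ be small. Let $\alpha$ be a $\Lambda^{j,b}$-valued form supported in $B'$, with $\|\alpha\|_{L^1}\le\mu$ and $\|\alpha\|_\sigma\le1/\mu$. For $\ell$ a large power of $\mu$, the form $\alpha'=R_\ell\alpha$ satisfies
\[
\|\alpha-\alpha'\|_{L^1}\le\mu/8,\qquad\|\alpha'\|_{C^1}\le\lambda:=\mu^{-A}.
\]
Write $\alpha'=\sum f_\ee\xi_\ee$ in a fixed basis. For grids of mesh $\delta\le\mu/\lambda$, put
\[
S_\alpha=\sum_{\ee,Q}\Pri(P_\ee+a_Q,\,|Q|f_\ee v_1),\qquad e=S_\alpha^{[j]}-\alpha' .
\]
Then $S_\alpha$ is an integral current of level $\le j$, with $\MM(S_\alpha)\le C\mu$ and $\NN(S_\alpha)\le C\delta^{-2r}$. Comparing a Riemann sum with its integral gives $|e(\psi)|\le C\lambda^2\delta\|\psi\|_{C^1}$ for test forms $\psi$.

The plane $P_\ee$ has level $\le j-1$, and each graph over it has slope $O(\lambda|Q|)$. So the component $[j]$ of the boundary of each prism has mass $O(\lambda|Q|)$. Therefore $\MM(\db e)\le C\lambda$, independently of $\delta$. With $\eta=\delta^{1/3}$, \eqref{eq.homotopy} and \eqref{eq.Hmass} give
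\[
\|e-\db H_\eta e\|_\sigma\le\|H_\eta\db e\|_\sigma+\|R_\eta e\|_\sigma\le C\eta^{1-\sigma}\lambda+C\eta^{-2}\lambda^2\delta .
\]
This is at most $\mu/8$ if $\delta$ is a large enough fixed power of $\mu$. Put $u_\alpha=H_\eta e$, so that $\|u_\alpha\|_{L^1}\le C\mu$. The form
\[
\alpha^+=\alpha-S_\alpha^{[j]}+\db u_\alpha=(\alpha-\alpha')-(e-\db H_\eta e)
\]
satisfies the hypotheses on $\alpha$ with $\mu/4$ in place of $\mu$. The supports have grown by at most $C\mu$.

\emph{Step 2.} Iterate Step 1, starting from $\alpha=\omega^{[j]}$ and $\mu=m$, and sum the results. We obtain $S_0$ of level $\le j$ and $u_0=u_0^{[j]}$, supported within $Cm$ of $B$, such that
\[
\omega^{[j]}=S_0^{[j]}-\db u_0,\qquad\|u_0\|_{L^1}\le Cm,\qquad|S_0|_s\le C\sum_n(4^{-n}m)^{1-As}\le Cm^{\sqrt\gamma}
\]
for small $s$. The current $U=\omega-S_0+du_0$ has level $\le j-1$, and $dU=d\omega-dS_0$. For a fixed small $\eta$ write
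\[
U=dH_\eta U+\omega_1,\qquad\omega_1=H_\eta dU+R_\eta U .
\]
Then $\omega_1$ has level $\le j-1$. For $0<\sigma_1<\min(\sigma,s)$, Lemma \ref{lem.norm} gives $\|\omega_1\|_{\sigma_1}+\|H_\eta U\|_{-1}\le Cm^{\sqrt\gamma}$. We conclude by applying the induction hypothesis to $\omega_1$, with exponents $\sigma_1$ and $\sqrt\gamma$.
\end{proof}

\section{Lemmas on currents of moderate growth}\label{sec.moderate}

\subsection{}
Let $Y$ be a complex manifold, $\Sigma$ a simple normal crossing divisor, and $M$ an effective divisor supported in $\Sigma$. Consider a chart $U$ in which $\Sigma=\{z_1\cdots z_l=0\}$ and $M=\sum m_i\{z_i=0\}$, with $m_i\ge0$. We take $U$ to be a product of $l$ discs and of squares. On $U^\circ=U\setminus\Sigma$ we measure distances, masses and Besov norms in the flat coordinates $\log z_1,\dots,\log z_l,z_{l+1},\dots,z_N$. For $0<\delta<1$ put
\[
\mu_\delta=\prod_{i\le l}|z_i|^{m_i-1+\delta}.
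\]

\begin{defi}
Consider series $\sum S_\nu$ and $\sum\omega_\nu$ whose $\nu$-th term is supported within distance $1$ of a point $x_\nu\in U^\circ$. Their restrictions to $U^\circ$ are called a \emph{moderate chain} and a \emph{moderate form} if, for some $s,\delta>0$, respectively
\[
\sum_\nu\mu_\delta(x_\nu)^{-1}|S_\nu|_s<\infty,\qquad\sum_\nu\mu_\delta(x_\nu)^{-1}\|\omega_\nu\|_s<\infty .
\]
We let $\cI(M)$ be the complex of sheaves on $Y$ formed by the currents on $Y\setminus\Sigma$ that are, near each point of $Y$, of the form $S+dS'$ with $S,S'$ moderate chains. We define $\cW(M)$ in the same way from moderate forms, and write $\Wb(M)$ for its image in currents modulo $F^r$.
\end{defi}

The definition does not depend on the charts, since their transition maps have locally bounded derivatives of all orders in the flat coordinates. Multiplication by smooth functions on $Y$ preserves $\cW(M)$. We have $\cI(M)\subset\cW(M)$ by Lemma \ref{lem.norm}(1) and the formula $S=dH_\eta S+H_\eta dS+R_\eta S$. By Lemma \ref{lem.norm}(2), almost all slices and restrictions of a moderate chain, taken with a function that is Lipschitz in the flat coordinates, are moderate.

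\begin{lem}\label{lem.poincare}
\begin{enumerate}
\item The inclusion $\Omega^{<r}_Y(\log\Sigma)(-M)\to\Wb(M)$ is a quasi-isomorphism.
\item The stalk of $\cI(M)$ at the centre of $U$ is acyclic if some $m_i>0$. If all $m_i=0$, its cohomology is $\HH^*(U^\circ,\bZ)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\cA\subset\Wb(M)$ consist of the smooth forms whose coefficients in the flat coordinates are $O(\mu_\delta)$, with all their derivatives, for some $\delta>0$. For small $\eta$, and after shrinking $U$, the operator $R_\eta$ maps $\Wb(M)$ to $\cA$, and $H_\eta$ preserves both complexes. By \eqref{eq.homotopy} the inclusion of $\cA$ is a quasi-isomorphism.

It remains to prove Dolbeault's lemma for $\cA$. Dividing by $\prod z_i^{m_i}$, we may assume that $M=0$. A holomorphic function that is $O(\mu_\delta)$ then extends across $\Sigma$. In a variable $z=z_i$ with $i\le l$, the equation $\bar z\,\partial g/\partial\bar z=f$ is solved, after cutting off $f$, by
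\[
g(z)=\frac1\pi\int\frac{f(t)}{z/t-1}\,\frac{d\mathrm{Area}(t)}{|t|^2}.
\]
This is a convolution on $\bC^\times$, so it commutes with the flat derivatives. It preserves the bound $O(|z|^{\delta-1})$ because $0<\delta<1$. The usual induction on the variables now applies.

(2) A closed germ is cohomologous to a closed moderate chain $S$. Suppose that $m_1>0$. Sweep $S$ along the flow $z_1\mapsto e^tz_1$, $t\ge0$. Inside $U$, the part swept by $S_\nu$ during $[n,n+1]$ has weighted norm at most $Ce^{-n\delta}$ times that of $S_\nu$. So the swept chain is moderate. The translates of $S$ tend to zero locally in mass, so its boundary is $\pm S$.

Suppose that all $m_i=0$. Let $t$ be one of the coordinates $\log|z_i|$ $(i\le l)$ or $\mathrm{Re}\,z_i$, $\mathrm{Im}\,z_i$ $(i>l)$. Cut $S$ at a generic value $t_0$, and sweep the two halves away from $t_0$ in the direction of $t$. The swept chains are moderate, since $\mu_\delta^{-1}$ decreases geometrically as $\log|z_i|\to-\infty$. They show that $S$ is cohomologous to the product of its slice with the $t$-axis. After treating every $t$, we are left with the pullback of an integral cycle on the torus $(S^1)^l$. The pullback of any integral current on this torus is moderate, and these currents compute its cohomology \cite[4.4]{Fe}.
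\end{proof}

\section{The completed cycle complex with modulus}\label{sec.complex}

\subsection{Faces}
Let $(\Xb,D)$ be as in Theorem \ref{thm.main}. On $Y_n=\Xb\times(\bP^1)^n$, with coordinates $y_1,\dots,y_n$, consider the divisors
\[
D_n=D\times(\bP^1)^n,\qquad F_n=\sum_i\{y_i=1\},\qquad E_n=\sum_i\big(\{y_i=0\}+\{y_i=\infty\}\big).
\]
Let $\Sigma_n$ be the union of their supports and $Y_n^\circ=Y_n\setminus\Sigma_n$. Section \ref{sec.moderate}, with $M=D_n+E_n$, gives complexes that we denote by $\cI_n^\circ$, $\cW^\circ_n$ and $\Wb_n^\circ$.

For $x\in Y_n$ let $I=\{i:y_i(x)\in\{0,\infty\}\}$. For $J\subset I$, let $p_J$ be the projection that forgets the $y_i$ with $i\in J$. Define $\cI_n$ to be the complex of sheaves of currents on $Y_n^\circ$ whose germ at each $x\in Y_n$ has the form
\begin{equation}\label{eq.germ}
T=\sum_{J\subset I}p_J^*T_J,\qquad T_J\in\big(\cI^\circ_{n-|J|}\big)_{p_J(x)} .
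\end{equation}
Define $\cW_n$ and $\Wb_n$ in the same way.

Suppose that $y_i(x)=0$, pull $T$ back by $y_i\mapsto ty_i$, and let $t\to0$. The terms with $i\in J$ are fixed, and the others tend to zero. So the sum \eqref{eq.germ} is direct, and the limit is the pullback of a section $\partial_i^0T$ of $\cI_{n-1}$. We define $\partial_i^\infty T$ similarly. These face maps and the pullbacks by projections make $n\mapsto\Gamma(Y_n,\cI_n)$ a cubical complex. The same holds for $\cW_n$ and $\Wb_n$. A section has all its faces zero exactly when it belongs to the subcomplex marked $\circ$.

Let $\tau\colon Y_n\setminus F_n\to Y_n$ be the inclusion. We write $j$ again for the inclusion of the complement of $D_n$ in $Y_n\setminus F_n$.

\begin{prop}\label{prop.sheaves}
The complexes $\cI_n$ and $\Wb_n$ consist of soft sheaves. They represent $R\tau_*j_!\bZ$ and $\Omega^{<r}_{Y_n}(\log D_n+F_n)(-D_n)$. The pullbacks
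\[
\Gamma(\Xb,\cI_0)\to\Gamma(Y_n,\cI_n),\qquad\Gamma(\Xb,\Wb_0)\to\Gamma(Y_n,\Wb_n)
\]
are quasi-isomorphisms.
\end{prop}
\begin{proof}
There are partitions of unity by smooth functions $\varphi$ that are independent of $y_i$ near $y_i=0,\infty$, for every $i$. Multiplication by such a $\varphi$ preserves $\Wb_n$. For a section $T$ of $\cI_n$ and almost all $t$, the restriction $T\res\{\varphi>t\}$ of the locally flat chain $T$ is again a section. This follows from Lemma \ref{lem.norm}(2) and the formula
\[
(dS')\res\{\varphi>t\}=d(S'\res\{\varphi>t\})\pm\langle S',\varphi,t\rangle .
\]
So sections of both complexes can be cut off, which proves softness.

The stalks of $\Omega^\bullet_{Y_n}(\log D_n+F_n)(-D_n)$ decompose as in \eqref{eq.germ}, with summands of the form $\Omega^\bullet(\log\Sigma)(-M)$. So Lemma \ref{lem.poincare}(1) identifies $\Wb_n$.

By Lemma \ref{lem.poincare}(2), the summands with $J\ne I$ in a stalk of $\cI_n$ are acyclic. The remaining summand is acyclic at points of $D_n$. At other points it computes the local cohomology of the complement of $F_n$. Hence $j_!\bZ\to\tau^{-1}\cI_n$ and $\cI_n\to\tau_*\tau^{-1}\cI_n$ are quasi-isomorphisms.

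The last assertion holds because $\bP^1\setminus\{1\}$ is contractible and $\Omega^1_{\bP^1}(\log\{1\})=\cO(-1)$ has no cohomology (compare \cite[\S8.3]{BS}).
\end{proof}

A closed section of $\cI_n^{2r}$ is, locally on $Y_n^\circ$, of the form $dS$ with $|S|_s<\infty$ (Lemma \ref{lem.poincare}). So Theorem \ref{thm.density} gives
\begin{equation}\label{eq.criterion}
\text{a closed section of $\cI^{2r}_n$ is a limit cycle on $Y_n^\circ$}\iff\text{it lies in }F^r .
\end{equation}
In particular the faces of a limit cycle are limit cycles.

\begin{defi}\label{def.complex}
Let $\hz^r(\Xb|D,n)$ be the group of sections of $\cI_n^{2r}$ over $Y_n$ that are limit cycles on $Y_n^\circ$, modulo the degenerate ones. With the boundary $\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$, these groups form the \emph{completed cycle complex with modulus $D$}.
\end{defi}

\subsection{Algebraic cycles with modulus}
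Suppose that $(\Xb,D)$ is algebraic. The generators of $z^r(\Xb|D,n)$ are the subvarieties $Z\subset X\times(\bP^1\setminus\{1\})^n$ of codimension $r$ that meet all faces properly and satisfy $D_n\le F_n$ on the normalization of the closure $\overline Z\subset Y_n$ \cite[\S2]{BS}.

\begin{prop}\label{prop.inclusion}
Integration defines an injective map of complexes $z^r(\Xb|D,*)\to\hz^r(\Xb|D,*)$.
\end{prop}
\begin{proof}
We must show that $Z$ has the form \eqref{eq.germ} near each $x\in Y_n$, with the expected faces. We may assume that $y_i(x)=0$ for $i\in I$. Choose a chart with algebraic coordinates $(y_I,z)$, and let $f$ be the monomial equation of $D_n$. Let $\varrho_D$ and $\varrho_F$ be the products of the absolute values of the coordinates that define components of $D_n$ and of $F_n$, and put $\varrho=\varrho_D\varrho_F$.

The modulus condition gives $\varrho_F\le C|f|$ on $Z$. Also $|f|\ge\varrho_D^{\,e}$ for some $e\ge1$. With $\alpha=1/(e+1)$ we get $\varrho^{1-\alpha}\le C|f|$. Hence
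\begin{equation}\label{eq.weight}
\mu_\delta^{-1}\le C\varrho^{\alpha-\delta}\prod_{i\in I}|y_i|^{-\delta}\qquad\text{on the region }\varrho_F\le C|f| .
\end{equation}
Tile $U^\circ$ by small congruent cubes $Q$ in the flat coordinates. After rescaling the coordinates, the pieces $Z\res Q$ are semialgebraic of bounded complexity, so $\NN(Z\res Q)\le C$. The same bound holds for the other chains below. If $I=\emptyset$, then \eqref{eq.weight} shows that $Z$ is a moderate chain.

Let $I\ne\emptyset$. For $t\in[0,1]^I$, let $Z_t$ be the pullback of $Z$ to $U^\circ$ under $(y,z)\mapsto(ty,z)$. Since $Z$ meets the faces properly, these cycles are fibres of an equidimensional analytic family over a polydisc. So they vary continuously, both as currents and as sets. Let $\pi_i$ be the operation of setting $t_i=0$. Then $\pi_iZ$ is the pullback of the algebraic face of $Z$. Expand $1=\prod_i(\pi_i+(1-\pi_i))$. As the faces are again cycles with modulus, it suffices to show that
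\[
T=\prod_{i\in I}(1-\pi_i)Z\ \in\ \cI_n^\circ .
\]

Fix $i\in I$, and let $y$ range over a fixed compact product of annuli. Consider the points $(y,z)\in Z_t$ with $t_i\le a$ and $\varrho\ge\varrho_0$. Let $h(a,\varrho_0)$ be the supremum of their ordinary distances to $\pi_iZ_t$, truncated at $1$. This function is semialgebraic and monotone. By continuity of the family, it tends to $0$ with $a$ for each $\varrho_0>0$. A positive semialgebraic function of $\varrho_0$ is bounded below by a power of $\varrho_0$ near $0$. So $h(a,a^c)\le a^c$ for some $c>0$ and all small $a$, and therefore $h(a,\varrho_0)\le Ca^c/\varrho_0$.

On a cube $Q$, choose $i$ with $|y_i|$ minimal. We have $T=dS_Q$ near $Q$, where $S_Q$ is an alternating sum of chains swept by $Z_t$ as $t_i$ runs over $[0,1]$. Rescale $Q$ to the fixed annuli. By the last paragraph, $S_Q$ lies within flat distance $Ch_Q$ of a semialgebraic set of one dimension less and of bounded complexity, where
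\[
h_Q=\min(1,|y_i|^c\varrho^{-2})\le\Big(\varrho^{-2}\prod_{l\in I}|y_l|^{c/n}\Big)^{\alpha/4}.
\]
Covering that set by balls of radius $h_Q$ shows that $S_Q$ has mass $O(h_Q)$ near $Q$ \cite{YC}.

Now $T\res Q=d(S_Q\res Q)+S'_Q$, where $S'_Q$ is a slice of $S_Q$ along $\partial Q$. Its mass, averaged over the translates of the tiling, is also $O(h_Q)$. Only cubes meeting the region in \eqref{eq.weight} contribute. For $s=1/2$ and small $\delta$, the sum $\sum_Q\mu_\delta^{-1}h_Q^{1-s}$ over these cubes is bounded by a convergent geometric series. So for almost every tiling, $\sum S_Q\res Q$ and $\sum S'_Q$ are moderate chains, as required.

No component of a cycle lies in $\Sigma_n$, so the map of cubical groups is injective. It stays injective on nondegenerate quotients, since these are functorial direct summands.
\end{proof}

\section{The regulator map on the completed complex}\label{sec.reg}

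\subsection{A preliminary lemma}
Let $\iota\colon\cI_n\to\Wb_n$ be $(2\pi i)^r$ times the natural map.

\begin{lem}\label{lem.surj}
Every $\omega\in\Gamma(Y_n,\Wb_n^{2r-1})$ is of the form $\iota S+du$, with $S\in\Gamma(Y_n,\cI_n^{2r-1})$ and $u\in\Gamma(Y_n,\Wb_n^{2r-2})$.
\end{lem}
\begin{proof}
Suppose first that all faces of $\omega$ vanish. We shall find $S$ and $u$ with vanishing faces. Using a partition of unity and discarding exact terms, we may assume that $\omega$ is a moderate form with compact support in a chart. Cut it by a fine periodic partition of unity in the flat coordinates. The pieces $\omega_\nu$ have norms $m_\nu\le C\mu_\delta(x_\nu)$, where the $x_\nu$ run over a lattice.

Choose $\gamma<1$ so close to $1$ that $\mu_\delta^\gamma\le C\mu_{2\delta/3}$. Apply Proposition \ref{prop.exist} to each $(2\pi i)^{-r}\omega_\nu$. (If $\dim Y_n<r$, then $\omega=0$.) The resulting series are moderate, because
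\[
\sum_\nu\mu_{\delta/3}(x_\nu)^{-1}(m_\nu+m_\nu^\gamma)\le C\sum_\nu\prod_{i\le l}|z_i(x_\nu)|^{\delta/3}<\infty .
\]

In general, choose a face of minimal dimension on which $\omega$ is nonzero. By the first case, $\omega=\iota S+du$ on that face, where $S$ and $u$ have vanishing faces. Extend $S$ to $Y_n$ by taking its product with small discs in the normal coordinates. Extend $u$ by taking its product with cutoffs in these coordinates. The extensions vanish on every face that does not contain the chosen one. Subtract $\iota S+du$ from $\omega$ and repeat. The process ends after finitely many steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}(1)}
Let $\cK_n$ be the complex with
\[
\cK_n^i=\cI_n^i\oplus\Wb_n^{i-1},\qquad d(T,\omega)=(dT,\ \iota T-d\omega).
\]
By Proposition \ref{prop.sheaves}, $\cK_0$ is a soft model of $\ZD$. Let $C_n$ be the nondegenerate quotient of the truncation $\tau_{\le2r}\Gamma(Y_n,\cK_n)$. The same proposition shows that the cubical groups $n\mapsto\HH^i(\Gamma(Y_n,\cK_n))$ are constant. Passing to nondegenerate quotients is exact, so $C_n$ is acyclic for $n\ge1$. Hence $C_0\to\Tot\,C_*$ is a quasi-isomorphism.

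By \eqref{eq.criterion}, the cocycles of the form $(T,0)$ in degree $2r$ are exactly the limit cycles. By Lemma \ref{lem.surj}, every $\omega$ of degree $2r-1$ occurs in a cocycle $(dS,\omega)$. So there is an exact sequence of double complexes
\[
0\to\hz^r(\Xb|D,*)[-2r]\to C_*\to Q_*\to0 .
\]
Here $Q_n^i$ is the nondegenerate quotient of $\Gamma(Y_n,\cK_n^i)$ for $i<2r$, and of $\Gamma(Y_n,\Wb_n^{2r-1})$ for $i=2r$.

Each row $Q^i_*$ is contractible. To see this, put $hT=\chi(y_1)\,p_1^*T$. For sections of $\cI_n$ we take for $\chi$ the characteristic function of $\{|y_1|\le1/2\}$. For sections of $\Wb_n$ we take a smooth function supported in this disc and equal to $1$ near $0$. Then $h$ preserves degenerate elements, and
\[
\partial^0_1h=1,\qquad\partial_1^\infty h=0,\qquad\partial^a_{i+1}h=h\,\partial^a_i\quad(a=0,\infty).
\]
So $\partial h+h\partial=1$. There are finitely many rows, so $\Tot\,Q_*$ is acyclic. We obtain quasi-isomorphisms
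\begin{equation}\label{eq.zigzag}
\hz^r(\Xb|D,*)[-2r]\xrightarrow{\ \sim\ }\Tot\,C_*\xleftarrow{\ \sim\ }C_0=\tau_{\le2r}R\Gamma(\Xb,\ZD).
\end{equation}
This computes the groups $\hCH^r(\Xb|D,n)$. The maps \eqref{eq.zigzag} commute with restriction to open subsets of $\Xb$, and $\ZD$ is concentrated in degrees $\le r$. Sheafifying them gives the isomorphism $\widehat\phi_\cD$.\qed

\subsection{Proof of Theorem \ref{thm.main}(2)}
The inclusion is Proposition \ref{prop.inclusion}. Put $\Omega_n^\bullet=\Omega^\bullet_{Y_n}(\log D_n+F_n)(-D_n)$. Proposition \ref{prop.sheaves}, with a truncation index larger than the dimension, shows that $\cW_n$ resolves $\Omega^\bullet_n$. So
\[
\mathrm{Cone}\big((2\pi i)^r\cI_n\oplus\Omega_n^{\ge r}\to\cW_n\big)[-1]
\]
is a model of the Deligne complex attached to $(Y_n,F_n,D_n)$ in \cite[\S8.1]{BS}. Its projection to $\cK_n$ is a quasi-isomorphism, compatible with the cubical structure.

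By \cite[Theorem 8.5]{BS}, the cohomology of this complex with supports in $\overline Z$ vanishes in degrees $<2r$, and in degree $2r$ it contains a fundamental class of $Z$. The map $\phi_\cD$ is defined in \cite[\S\S7.3, 8.3]{BS} as follows. One sends $Z$ to its fundamental class, and identifies the group of such classes with $\tau_{\le2r}$ of the complex of sections with supports of a Godement resolution. One then forgets the supports and inverts the inclusion of the term $n=0$.

The cocycles $(Z,0)$ are supported in $\overline Z$, and they commute with faces and degeneracies. If they represent the fundamental classes, they lift the first map of this construction, and the construction reduces to \eqref{eq.zigzag}.

On $Y_n^\circ$, the cocycle $(Z,0)$ is the usual representative of the Deligne class by currents \cite{Ja,HL}. It remains to see that restriction to $Y_n^\circ$ is injective on $\HH^{2r}_{\overline Z}$. The set $\overline Z\cap\Sigma_n$ has codimension $>r$, and it meets $D_n$ only inside $F_n$. So the cohomology with supports in this set vanishes in degrees $\le2r$. For the Betti terms this is purity. For $\Omega_n^{\ge r}$ it is the vanishing of local cohomology of a locally free sheaf below the codimension. This completes the proof.\qed

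\section{The Abel-Jacobi map for completed Chow groups}\label{sec.AJ}

Let $\Xb$ be a smooth proper complex variety. The relative intermediate Jacobian of \cite[\S10]{BS} and the group of integral Hodge classes with modulus are
\begin{align*}
J^r_{\Xb|D}&=\mathrm{Coker}\big(\HH^{2r-1}_c(X,\bZ(r))\to\HH^{2r-1}(\Xb,\Omega^{<r}_{\Xb|D})\big),\\
\mathrm{Hdg}^r(\Xb|D)&=\mathrm{Ker}\big(\HH^{2r}_c(X,\bZ(r))\to\HH^{2r}(\Xb,\Omega^{<r}_{\Xb|D})\big).
\end{align*}
Theorem \ref{thm.main} and the long exact sequence of the Deligne complex give the following.

\begin{coro}\label{cor.AJ}
For every $r\ge1$ there is an exact sequence
\[
0\to J^r_{\Xb|D}\to\hCH^r(\Xb|D,0)\to\mathrm{Hdg}^r(\Xb|D)\to0 .
\]
The Abel-Jacobi map of Binda and Saito is the composite
\[
\CH^r(\Xb|D)_{\hom}\to\hCH^r(\Xb|D,0)_{\hom}\xrightarrow{\ \sim\ }J^r_{\Xb|D}.
\]
\end{coro}

Injectivity of the last map is the analogue of Abel's theorem, and surjectivity is the analogue of Jacobi inversion. In higher degrees, Theorem \ref{thm.main} describes the kernel of the regulator and computes the completed groups of a point.

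\begin{coro}
\begin{enumerate}
\item A class in $\CH^r(\Xb|D,n)$ has zero regulator if and only if it is the boundary of an element of $\hz^r(\Xb|D,n+1)$.
\item For $r\ge1$, the group $\hCH^r(\mathrm{Spec}\,\bC,n)$ is $\bC/\bZ(r)$ if $n=2r-1$, and is zero otherwise.
\end{enumerate}
\end{coro}

\begin{rem}\label{rem.global}
Let $D=0$, and let $\Xb$ be projective with an integral Hodge class that is not algebraic \cite{AH}. By Corollary \ref{cor.AJ}, the class contains a limit cycle $T$. Integral cycles that are close in the flat norm are homologous, so $T$ is not a limit of algebraic cycles of $\Xb$. Thus the approximation in Theorem \ref{thm.density} cannot be made global. Moreover $T$ has infinite mass, since otherwise it would be algebraic by \cite{Al} and Chow's theorem.
\end{rem}

\end{document}
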